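\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[The Morava stabilizer group, by induction on the height]{The mod $p$ cohomology of the Morava stabilizer group, by induction on the height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\newtheorem{letteredtheorem}{Theorem}
\renewcommand{\theletteredtheorem}{\Alph{letteredtheorem}}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\indeg}{in}
\DeclareMathOperator{\outdeg}{out}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
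\newcommand{\Gn}{\mathbf{G}_n}
\newcommand{\Sn}{\mathbf{S}_n}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\begin{abstract}
We give a short proof that, for $p>n+1$, the cohomology of the height $n$ extended Morava stabilizer group with coefficients in $\F_{p^n}$ is an exterior algebra on generators of degrees $1,3,\dots,2n-1$. The method is as follows. The relevant part of the cochain complex of Ravenel's Lie algebra is spanned by Eulerian directed graphs on $n$ vertices, arranged on a circle. Deleting a vertex maps the height $n$ complex onto the height $n-1$ complex. By cutting the circle at that vertex, we show that the kernel is quasi-isomorphic to a shift of the height $n-1$ complex. The calculation then runs like the classical one for the fibration $U(n-1)\to U(n)\to S^{2n-1}$, and the spectral sequence which leads back to the group has no room for differentials.
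\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The subject of this paper}

Let $\Sn$ be the automorphism group of the height $n$ Honda formal group law over $\F_{p^n}$, and let $\Gn=\Sn\rtimes\Gal(\F_{p^n}/\F_p)$ be the extended Morava stabilizer group. It acts on $\F_{p^n}$ through the Galois group. The ring $H^*(\Gn;\F_{p^n})$ is the internal degree zero part of $H^*(\Gn;\F_{p^n}[u^{\pm1}])$, from which calculations of $K(n)$-local homotopy groups usually start. Our purpose is to give a simple proof of the following.

\begin{letteredtheorem}\label{main}
Let $n\geq 1$, and let $p>n+1$ be a prime. Then there are isomorphisms of graded $\F_p$-algebras
\[
H^*(\Gn;\F_{p^n})\cong\Lambda_{\F_p}(x_1,x_3,\dots,x_{2n-1})\cong H^*(U(n);\F_p),
\]
where $x_i$ has degree $i$.
\end{letteredtheorem}

The second isomorphism is classical. The main theorem of Kang and Salch \cite{KS} says that, for $p$ sufficiently large, $H^*(\Gn;\F_{p^n})$ is the associated graded algebra of some finite filtration on $H^*(U(n);\F_p)$. Theorem \ref{main} contains that statement, with the trivial filtration and with an explicit bound on $p$.

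\subsection{Earlier proofs}

Like the earlier proofs, ours begins with a spectral sequence, going back to Lazard \cite{Laz} and Ravenel \cite{Rav77}, whose input is the cohomology of an $n^2$-dimensional Lie algebra $L(n,n)$. Only one summand of the Chevalley--Eilenberg complex of $L(n,n)$ is relevant. Following \cite{KS}, we call it the \emph{critical complex}. One has to calculate its cohomology, and then show that the spectral sequence collapses.

Kang and Salch calculate it by deforming $L(n,n)$ to $\mathfrak{gl}_n$ and proving an invariant cycles theorem for the resulting family of DGAs. For the collapse they appeal to \cite{Sal}, which gives no bound on $p$.

The range $p>n+1$ is due to Dotto and Le Hung \cite{DL}, who treat the Morava stabilizer group along with the Iwahori subgroups of split reductive groups. Their method passes from Lie algebra cohomology to coherent cohomology of the flag variety in characteristic $p$, and from there to the Chow ring, Demazure's presentation of that ring, and a derived tensor product. They deduce the collapse from Lazard's comparison theorem in characteristic zero. Over $\mathbb{C}$, the cohomology of the critical complex can also be read off from Slofstra's strong Macdonald theorem for truncated Iwahori algebras \cite{Slo}, which rests on a Laplacian calculation and a study of adjoint orbits.

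So what is new here is the proof. It is special to type $A$, but it needs no deformations, no algebraic geometry, no invariant theory of Weyl groups, and no comparison of cohomology with characteristic zero. Apart from textbook algebra, we quote two results: the existence of the spectral sequence (Theorem \ref{ss}), and the centrality of Capelli's determinant.

\subsection{Outline of the argument}

\begin{itemize}
\item As observed in \cite{KS}, the critical complex $cc_n$ has a basis of Eulerian directed graphs on $n$ vertices. Its differential subdivides arrows.
\item The graphs in which the vertex $n$ is isolated form a quotient complex $cc_{n-1}$. The graphs which contain all $2n-1$ arrows at that vertex form a subcomplex, which is $cc_{n-1}$ shifted by $2n-1$.
\item \emph{The remaining graphs form an acyclic complex} (Proposition \ref{cut}). This is the main step, and as far as we know it is new. Cutting the circle at the vertex $n$ breaks this complex into weight spaces of the Chevalley--Eilenberg complex of strictly upper triangular matrices of size $n+1$. On the cohomology of each one, Capelli's determinant acts both as zero and as a product of integers between $1$ and $n-1$.
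\item We obtain a long exact sequence like that of $U(n-1)\to U(n)\to S^{2n-1}$, and $H^*(cc_n)$ follows by induction on $n$ (Theorem \ref{critical}).
\item The induction also gives the filtration degrees of the generators, and these rule out all differentials in the spectral sequence.
\end{itemize}

\subsection{Conventions}

Group cohomology is continuous. A \emph{monomial} in an exterior algebra is a product of distinct generators, considered up to sign. In Section \ref{lie}, $k$ is a field of odd characteristic $p$. From Section \ref{group} onward, $k=\F_{p^n}$.

\section{The cohomology of the critical complex}\label{lie}

\subsection{Ravenel's model as a complex of directed graphs}

Arrange vertices $1,\dots,n$ clockwise on a circle. For each ordered pair $(a,b)$ of vertices, let $e_{ab}$ be the \emph{arrow} which runs clockwise from $a$ to $b$. The loop $e_{aa}$ runs once around the circle. The \emph{length} of $e_{ab}$ is therefore $b-a$ if $a<b$, and $b-a+n$ if $b\leq a$.

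\begin{definition}
Let $\Lambda_n$ be the exterior $k$-algebra on the $n^2$ arrows, each in degree $1$, with differential
\begin{equation}\label{diff}
d(e_{ab})=\sum_c e_{ac}e_{cb},
\end{equation}
where $c$ runs over the vertices in the interior of the arrow $e_{ab}$.
\end{definition}

If we write $h_{i,j}$ for the arrow of length $i$ starting at $j$, then \eqref{diff} becomes Ravenel's formula
\begin{equation}\label{ravenel}
d(h_{i,j})=\sum_{0<l<i}h_{l,j}h_{i-l,j+l},
\end{equation}
so $\Lambda_n$ is the Chevalley--Eilenberg DGA of $L(n,n)$.

A monomial $m$ is a directed graph. Write $\indeg_v(m)$ and $\outdeg_v(m)$ for the numbers of its arrows which end and begin at $v$, a loop being counted in both. The \emph{weight} of $m$ at $v$ is $\indeg_v(m)-\outdeg_v(m)$, and $m$ is \emph{Eulerian} if all its weights are zero. The differential preserves weights and total length.

\begin{definition}
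The \emph{critical complex} $cc_n$ is the sub-DGA of $\Lambda_n$ spanned by the Eulerian monomials. The \emph{winding number} of an Eulerian monomial is the number of its arrows $e_{ab}$ with $b\leq a$. We put $cc_0=k$.
\end{definition}

The differences $b-a$ sum to zero over an Eulerian monomial, so its total length is $n$ times its winding number. In particular, $d$ preserves the winding number.

\subsection{A vanishing lemma for triangular matrices}

Let $\fg=\mathfrak{gl}_{n+1}(k)$, with matrix units $E_{ab}$ for $0\leq a,b\leq n$, and let $\fn\subseteq\fg$ consist of the strictly upper triangular matrices. The Chevalley--Eilenberg DGA $N$ of $\fn$ is exterior on generators $f_{ab}$, for $0\leq a<b\leq n$, with
\[
d(f_{ab})=\sum_{a<c<b}f_{ac}f_{cb}.
\]
Regard $f_{ab}$ as an arrow from $a$ to $b$, and define weights as before. Then $N$ is the direct sum of subcomplexes $N_w$, indexed by the weights $w=(w_0,\dots,w_n)\in\Z^{n+1}$, and the diagonal matrix $E_{vv}$ acts on $N_w$ as the scalar $w_v$.

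The next lemma is a weak form of Kostant's theorem \cite{Kos}; for that theorem in characteristic $p$, see \cite{FP}. We prove what we need directly, by applying the argument of Casselman and Osborne \cite{CO} to a single central element.

\begin{lemma}\label{vanishing}
If $\prod_{v=0}^n(w_v+n-v)$ is nonzero in $k$, then $N_w$ is acyclic.
\end{lemma}

\begin{proof}
Put $A_{ab}=E_{ab}+(n-b)\delta_{ab}\in U(\fg)$. Capelli's determinant
\[
\Omega=\sum_{\sigma}\sgn(\sigma)\,A_{\sigma(0),0}A_{\sigma(1),1}\cdots A_{\sigma(n),n},
\]
where $\sigma$ runs over the permutations of $\{0,\dots,n\}$, is central in $U(\fg)$.\footnote{See \cite[\S7.1]{Mol} for this classical fact over $\mathbb{C}$. Since $\Omega$ has integer coefficients, and $U(\mathfrak{gl}_{n+1}(\Z))$ embeds in $U(\mathfrak{gl}_{n+1}(\mathbb{C}))$ by the Poincar\'e--Birkhoff--Witt theorem, it holds over every field.} Let $D=A_{00}A_{11}\cdots A_{nn}$ be its diagonal term. For any $\fg$-module $M$, both elements act on the cochain complex $\Hom(\Lambda^*\fn,M)$, naturally in $M$: the element $\Omega$ through its action on $M$, and $D$ through the usual action of the diagonal matrices on cochains. We claim that $\Omega=D$ on $H^s(\fn;M)$, for all $s$ and $M$.

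First let $s=0$. If $\sigma$ is not the identity, the largest $b$ moved by $\sigma$ satisfies $\sigma(b)<b$. In the corresponding term of $\Omega$, the factor $A_{\sigma(b),b}$ lies in $\fn$, and the factors to its right are diagonal, so they preserve $M^{\fn}$. Hence this term kills $M^{\fn}$.

Now let $s>0$, and embed $M$ in an injective $U(\fg)$-module $I$. Since $U(\fg)$ is free over $U(\fn)$, the module $I$ is also injective over $U(\fn)$. So the connecting map $H^{s-1}(\fn;I/M)\to H^s(\fn;M)$ is surjective. It commutes with $\Omega$ and $D$, and the claim follows by induction on $s$.

Take $M=k$, the trivial module. Then $\Omega$ acts as $\prod_{v=0}^n(n-v)=0$, whereas $D$ acts on $N_w$ as $\prod_{v=0}^n(w_v+n-v)$.
\end{proof}

\subsection{Cutting the circle at a vertex}

Let $n\geq1$. There are $2n-1$ arrows which \emph{touch} the vertex $n$, that is, which begin or end there. If $e$ is one of them, then each term of $d(e)$ contains an arrow, different from $e$, which touches $n$. This has two consequences.
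\begin{itemize}
\item Setting these arrows to zero defines a map of DGAs $\Lambda_n\to\Lambda_{n-1}$. It restricts to a surjection
\[
\res\colon cc_n\to cc_{n-1}
\]
which preserves winding numbers.
\item The product $z$ of these arrows is a cocycle. It is Eulerian, of degree $2n-1$ and winding number $n$.
\end{itemize}
The kernel of multiplication by $z$ on $cc_n$ is $\ker(\res)$. So the subcomplex $z\cdot cc_n$ of $\ker(\res)$ is a copy of $cc_{n-1}$, shifted up by $2n-1$ degrees.

\begin{prop}\label{cut}
If $p\geq n$, then the inclusion $z\cdot cc_n\subseteq\ker(\res)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Let $Q$ be the quotient complex. An Eulerian monomial $m$ avoids the vertex $n$ exactly when $\outdeg_n(m)=0$, and it is divisible by $z$ exactly when $\outdeg_n(m)=n$. So $Q$ has a basis consisting of the Eulerian monomials with $0<\outdeg_n(m)<n$. We must show that $Q$ is acyclic.

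Call an arrow \emph{crossing} if $n$ lies in its interior. The crossing arrows are the $e_{ab}$ with $1\leq b\leq a\leq n-1$. Cut the circle at $n$, so that it becomes an interval with vertices $0,1,\dots,n$. This identifies the sub-DGA generated by the noncrossing arrows with $N$:
\[
f_{0b}=e_{nb}\quad(1\leq b\leq n),\qquad f_{ab}=e_{ab}\quad(1\leq a<b\leq n).
\]
Each monomial of $\Lambda_n$ is then a product $fg$, where $f$ is a monomial of $N$ and $g$ is a product of crossing arrows. If $f$ has weight $w\in\Z^{n+1}$, then $fg$ is a basis element of $Q$ if and only if
\begin{equation}\label{weights}
0<w_n=-w_0<n\qquad\text{and}\qquad w_v=\outdeg_v(g)-\indeg_v(g)\quad\text{for }0<v<n.
\end{equation}

Filter $Q$ by the total length of $g$. Subdividing a crossing arrow produces at most one crossing arrow, and that arrow is shorter. Hence $d(fg)=d(f)g$ modulo lower filtration. The associated graded complex is therefore the direct sum of the complexes $N_w\cdot g\cong N_w$, up to shifts, over the pairs $(w,g)$ which satisfy \eqref{weights}. The filtration is finite, so it suffices to show that each such $N_w$ is acyclic.

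Let $0<v<n$. Apart from the loop at $v$, a crossing arrow can leave $v$ only for one of $1,\dots,v-1$, and can enter $v$ only from one of $v+1,\dots,n-1$. So \eqref{weights} gives $-(n-1-v)\leq w_v\leq v-1$, that is,
\[
1\leq w_v+n-v\leq n-1.
\]
By the first condition in \eqref{weights}, these inequalities hold for $v=0$ and $v=n$ as well. Since $p\geq n$, none of the integers $w_v+n-v$ is divisible by $p$, and Lemma \ref{vanishing} applies.
\end{proof}

\subsection{The induction on the height}

\begin{theorem}\label{critical}
If $p\geq n$, then $H^*(cc_n)$ is an exterior $k$-algebra on classes $x_1,x_3,\dots,x_{2n-1}$, where $x_{2j-1}$ has degree $2j-1$ and winding number $j$.
\end{theorem}

\begin{proof}
The case $n=0$ is trivial. For $n\geq1$, Proposition \ref{cut} gives a long exact sequence
\[
\cdots\to H^{s-2n+1}(cc_{n-1})\xrightarrow{\ z\ }H^s(cc_n)\xrightarrow{\res}H^s(cc_{n-1})\to H^{s-2n+2}(cc_{n-1})\to\cdots.
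\]
The last group shown is zero for $s\leq 2n-3$. Hence the generators $x_1,\dots,x_{2n-3}$ of $H^*(cc_{n-1})$ lift to classes in $H^*(cc_n)$ with the same winding numbers. Since $\res$ is a ring map, it is surjective on cohomology, and the long exact sequence breaks into short exact sequences. So the products of distinct lifts, together with $z$ times these products, form a basis of $H^*(cc_n)$. Put $x_{2n-1}=[z]$. Classes of odd degree anticommute, and they square to zero because $p$ is odd.
\end{proof}

\section{From the critical complex to the Morava stabilizer group}\label{group}

\subsection{The spectral sequence}

Now let $k=\F_{p^n}$. We have $\Sn=\Gamma\rtimes k^\times$, where $\Gamma$ is the pro-$p$ group of strict automorphisms. The following result is standard; see \cite{Rav77} and \cite[\S6.3]{Rav86}, or \cite{Laz} and \cite[\S6]{Sor}. Appendix \ref{background} recalls where this form of it comes from.

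\begin{theorem}\label{ss}
Let $p>n+1$. There is a convergent spectral sequence of $k$-algebras
\[
E_1=H^*(\Lambda_n)\ \Rightarrow\ H^*(\Gamma;k)
\]
in which $d_r$ raises degree by $1$ and lowers total length by $r$. It is equivariant for the conjugation action of $k^\times$, and $\zeta\in k^\times$ acts on $e_{ab}$ as the scalar $\zeta^{p^b-p^a}$.
\end{theorem}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We first identify the $k^\times$-invariants of $\Lambda_n$, by the base $p$ argument used in \cite{KS}. A monomial with weights $w_1,\dots,w_n$ is invariant if and only if $p^n-1$ divides $\sum_v w_vp^{v-1}$. Since $|w_v|\leq n-1<p-1$, this sum has absolute value less than $p^n-1$, so it must be zero. Then $p$ divides $w_1$, which forces $w_1=0$, and in the same way $w_2=\dots=w_n=0$. Thus the invariants are $cc_n$. The order of $k^\times$ is prime to $p$, so taking invariants in Theorem \ref{ss} gives a multiplicative spectral sequence
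\[
E_1=H^*(cc_n)\ \Rightarrow\ H^*(\Sn;k),
\]
whose differentials strictly lower the winding number.

By Theorem \ref{critical}, a nonzero product of $m$ generators with total winding number $t$ has degree $2t-m$. So $E_1$ vanishes wherever the degree exceeds twice the winding number. A differential on $x_{2j-1}$ would have degree $2j$ and winding number less than $j$, so it is zero. By the Leibniz rule, the spectral sequence collapses. Hence $H^*(\Sn;k)$ has dimension $2^n$, and it is generated by lifts of the $x_{2j-1}$. These have odd degree and $p$ is odd, so
\[
H^*(\Sn;k)\cong\Lambda_k(x_1,x_3,\dots,x_{2n-1}).
\]

Finally, $\Gal(k/\F_p)$ has order $n$, which is prime to $p$, so $R=H^*(\Gn;k)$ is the ring of Galois invariants in $H^*(\Sn;k)$. The Galois action is semilinear, so $R\otimes_{\F_p}k\cong H^*(\Sn;k)$ by Galois descent for vector spaces. Forming indecomposables commutes with extension of scalars. Therefore $R$ is generated by one element in each of the degrees $1,3,\dots,2n-1$. The resulting surjection $\Lambda_{\F_p}(x_1,x_3,\dots,x_{2n-1})\to R$ is an isomorphism, because both sides have dimension $2^n$.
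\end{proof}

\subsection{Worked examples at heights $2$ and $3$}

These examples illustrate Proposition \ref{cut}, and are not needed for the proof.

\begin{example}
\textbf{Height 2.} The complex $Q$ is spanned by $e_{22}$, $e_{21}e_{12}$, and their products with $e_{11}$. It is acyclic because $d(e_{22})=e_{21}e_{12}$. The generators of $H^*(cc_2)$ are $x_1=[e_{11}+e_{22}]$ and $x_3=[e_{22}e_{21}e_{12}]$.
\end{example}

\begin{example}
\textbf{Height 3.} The complex $cc_3$ has dimension $80$. Two copies of $cc_2$ account for $16$ dimensions, and the associated graded of $Q$ is a sum of sixteen complexes of dimension $4$. For instance, $g=e_{21}$ and $w=(-1,-1,1,1)$ satisfy \eqref{weights}, and $N_w$ is given by
\begin{align*}
d(f_{12}f_{03})&=-f_{12}f_{01}f_{13}-f_{12}f_{02}f_{23},\\
d(f_{02}f_{13})&=-f_{12}f_{01}f_{13}+f_{12}f_{02}f_{23}.
\end{align*}
This differential is invertible exactly when $2$ is invertible. The product in Lemma \ref{vanishing} is $2\cdot1\cdot2\cdot1$.
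\end{example}

\appendix
\section{Background on the spectral sequence}\label{background}

For readers who wish to check the gradings and the action in Theorem \ref{ss}, we recall its construction. The endomorphism ring $\mathcal{O}$ of the Honda formal group law is generated over the Witt ring $W(k)$ by an element $\Pi$, subject to $\Pi^n=p$ and $\Pi\alpha=\phi(\alpha)\Pi$, where $\phi$ is the Frobenius \cite[\S A2.2]{Rav86}. We have $\Sn=\mathcal{O}^\times$ and $\Gamma=1+\Pi\mathcal{O}$, and $k^\times$ is embedded by Teichm\"uller lifts.

Let $\nu$ be the valuation on $\mathcal{O}$ with $\nu(\Pi)=1/n$. Since $1/n>1/(p-1)$, the function $1+y\mapsto\nu(y)$ is a $p$-valuation on $\Gamma$. On $\gr\Gamma=\bigoplus_{i\geq1}k\Pi^i$, the group commutator induces the ring commutator, and the $p$th power map induces multiplication by $\Pi^n$. The quotient of $\gr\Gamma$ by the image of this operator is the graded Lie $\F_p$-algebra
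\[
L=\bigoplus_{i=1}^nk\Pi^i,\qquad
[\alpha\Pi^i,\beta\Pi^l]=\bigl(\alpha\beta^{p^i}-\beta\alpha^{p^l}\bigr)\Pi^{i+l},
\]
where $\Pi^{i+l}$ is read as zero if $i+l>n$. Lazard's theorem \cite[III.2.3.3]{Laz}, reduced modulo $p$, says that the $p$-valuation induces a complete filtration of $\F_p[[\Gamma]]$ whose associated graded is the enveloping algebra $U(L)$.

A continuous $s$-cochain on $\Gamma$ is a continuous linear map $\F_p[[\Gamma^s]]\to k$. Put it in $F_\ell$ if it vanishes on the elements of filtration greater than $\ell/n$. This filtration is increasing, exhaustive and bounded below, and it is compatible with cup products and with conjugation by $k^\times$. Its associated graded complex computes $\Ext^*_{U(L)}(\F_p,k)=H^*(L;k)$. We get a convergent, multiplicative, equivariant spectral sequence in which $d_r$ lowers $\ell$ by $r$.

It remains to identify the Chevalley--Eilenberg complex. For $1\leq i\leq n$ and $j\in\Z/n$, let $h_{i,j}\colon L\to k$ send $\alpha\Pi^i$ to $-\alpha^{p^j}$ and vanish on the other summands. These maps form a $k$-basis of $\Hom_{\F_p}(L,k)$, and $h_{i,j}$ lies in filtration $i$. Dualizing the bracket gives \eqref{ravenel}. Finally, $\zeta^{-1}(\alpha\Pi^i)\zeta=\zeta^{p^i-1}\alpha\Pi^i$, so $\zeta$ acts on $h_{i,j}$ as $\zeta^{p^{i+j}-p^j}$.

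\end{document}
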